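\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Rotation Statistics and Range of Flow Events in Viscous Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flow events in a viscous liquid turn distant molecules through small angles
$\phi$, distributed as $\phi^{-2}$. This law has been taken to end at the
solidity length $l\propto\tau^{1/4}$, where $\tau$ is the relaxation time. Here
the complete, normalized small-angle distribution is derived, with an error
bound, for interacting flow events in an elastic medium with inertia and thermal
noise. The rotation is a Cauchy process plus an independent Gaussian vibration,
both with explicit amplitudes. The distance up to which a flow event can be
recognized in a molecule's rotation grows as $\tau^{1/5}$, or as $\tau^{1/9}$ if
sound is damped.
\end{abstract}
\maketitle

A liquid near its glass transition needs seconds to relax, but carries sound
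across a molecule in less than a picosecond. Each of its rare rearrangements, or
flow events, therefore acts on a very large elastic neighborhood. How does a
molecule turn under the combined action of all these events, and how distant can
an event be and still be noticed? Both questions are answered below for a class
of models that includes interactions between events, a finite sound velocity,
and thermal vibrations.

To explain the small rotations seen in NMR experiments \cite{nmr}, Dyre
\cite{dyre1} calculated the elastic field of one spherical event of radius $r_0$
and obtained the angle distribution $P(\phi)\propto\phi^{-2}$. Since this cannot
be normalized, he proposed that events stop inducing rotations beyond the
solidity length $l$, given by $l^4=r_0^3\tau c$, where $c$ is the sound velocity.
The exponent $-2$ was then extended to anisotropic events \cite{dyre2}. The
estimate of $l$, which ignores correlations between events, has been retained
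since \cite{dyre5,dyre24}.

That \emph{independent} sources with instantaneous $r^{-3}$ fields add up to a
Cauchy process was found by Klauder and Anderson \cite{ka} and applied to elastic
defects in glasses by Black and Halperin \cite{bh}. Similar statistics enter
mean-field theories of plasticity \cite{mf} and the description of earthquake
mechanisms \cite{kagan}. The retarded field of one event was studied in
Ref.~\cite{puosi}. Recently, Cao and Wolynes \cite{cw} calculated displacement
statistics from retarded events, assuming that the source regions are independent
and that vibrations factor out. Neither assumption is made here. The new results
are the error-controlled laws (\ref{cauchy}) and (\ref{main}), the detection
bounds (\ref{detect}), and the resulting length (\ref{length}).

Consider an isotropic linear medium with density $\rho$, elastic tensor
$\mathsf C$, and sound velocities $c_T=c$ and $c_L$. Its velocity
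$\bm v=\partial_t\bm u$ and elastic stress $\sigma$ obey
\begin{equation}\label{model}
\rho\,\partial_t\bm v=\nabla\cdot(\sigma+t_0\,\mathsf C:\nabla\bm v+\xi),\qquad
\partial_t\sigma=\mathsf C:\nabla\bm v-\sum_n M_n\,g(\bm x-\bm x_n)\,\delta(t-t_n).
\end{equation}
Event $n$ has position $\bm x_n$, time $t_n$, and a symmetric force dipole tensor
$M_n$. The form factor $g$ is smooth and radial, has unit integral, and vanishes
beyond $r_0$. The time $t_0\ge0$ describes sound damping, and $\xi$ is the
accompanying Gaussian white noise, with covariance $2k_BTt_0\mathsf C$ and
independent of the initial fields. Events are confined to a large sphere around
the molecule observed, and its radius is sent to infinity before any other limit.

Let $W_t(\bm x,dM)$ be the rate of events per unit volume, given the initial
fields, the whole history of $\xi$, and all earlier events. It may also depend on
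hidden structural variables. Three assumptions are made.

(A) At each instant $\bm v$ and $\sigma$ have the Gibbs distribution of the energy
$\frac12\int(\rho v^2+\sigma:\mathsf C^{-1}:\sigma)\,d^3x$.

(B) The mean rate is $\langle W_t(\bm x,dM)\rangle=Np(dM)$. The probability
distribution $p$ is isotropic, even in $M$, and of bounded support. We define
$\tau$ by $N=3/(4\pi r_0^3\tau)$, which matches the counting of
Ref.~\cite{dyre1}.

(C) At equal times, the correlation coefficient between any function of
$W_t(\bm x,\cdot)$ and any function of $W_t(\bm y,\cdot)$ is at most
$h(|\bm x-\bm y|)$ in modulus, with $V_c=\int h\,d^3x<\infty$. The total local
rate $\int W_t(\bm x,dM)$ has mean square at most $W_2^2$.

Dynamic heterogeneity then enters only through the number
$\chi=1+V_cW_2^2/(r_0^3N^2)$. Nothing is assumed about correlations between
different times.

An example shows that these assumptions allow real interaction. An event changes
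the energy by
$\Delta E=-M:\mathsf C^{-1}:(g*\sigma)(\bm x)+\frac12M:\mathsf C^{-1}:M\int g^2$.
Take
\begin{equation}\label{example}
W_t(\bm x,dM)=\frac{\nu_0\,p_0(dM)}{1+e^{\Delta E/k_BT}},
\end{equation}
with $p_0$ isotropic, even, and of bounded support. Each event now relaxes stress
on average and changes the rates of others by the waves it emits. The events $M$
and $-M$ obey detailed balance, and the motion between events also preserves the
Gibbs distribution, so (A) holds in equilibrium. That distribution is isotropic
and even in $\sigma$, which gives (B). It is also white, so rates more than
$2r_0$ apart are independent at equal times. Hence (C) holds, with $\chi$
independent of $\tau\propto1/\nu_0$.

The molecule sits at the origin and has an axis $\bm n$. Its small tilt
$\bm\theta$ is a vector in the plane perpendicular to $\bm n$. For any $\bm m$ in
that plane we set
\begin{equation}\label{theta}
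\bm m\cdot\bm\theta=B_{ij}[\bm m]\,(g*\partial_ju_i)(0),\qquad
B_{ij}[\bm m]=\tfrac12(1+\kappa)m_in_j-\tfrac12(1-\kappa)n_im_j .
\end{equation}
This is Jeffery's rule \cite{jeffery}. A molecule with $\kappa=0$ follows the
local rigid rotation, while $\kappa=1$ describes a material line element and
reproduces the mean-square angle of Ref.~\cite{dyre1}.

In estimates we use units with $r_0=c=\rho=1$. The constants implied by $\lesssim$
and $O(\cdot)$ may depend on $g$, $p$, $\kappa$, $c_L$, $t_0$, $k_BT$, and the
shape $\bm f$ of the observation window introduced below. They do not depend on
$\tau$, $\chi$, or the length and amplitude of the window.

We begin with a single event at $\bm x$. Let $P_L=\hat{\bm q}\hat{\bm q}$ and
$P_T=1-P_L$, and write $\int_q=\int d^3q/(2\pi)^3$. Fourier transformation of
Eq.~(\ref{model}) shows that after a time $t$ the event has contributed to
$\bm m\cdot\bm\theta$ the amount
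\begin{equation}\label{response}
\sum_{\mu=T,L}\int_q\hat g(q)^2e^{-i\bm q\cdot\bm x}\,
\frac{(B[\bm m]\hat{\bm q})\cdot P_\mu M\hat{\bm q}}{\rho c_\mu^2}\,
\bigl[1-\psi(c_\mu q,t)\bigr].
\end{equation}
Here $\psi(\omega,t)$ solves $\ddot\psi+t_0\omega^2\dot\psi+\omega^2\psi=0$ with
$\psi=1$ and $\dot\psi=0$ at $t=0$. Since the oscillator energy cannot increase,
$|\psi|\le1$. Equation (\ref{model}) is linear for given events, so their
contributions add, however the events were triggered.

Omitting $\psi$ leaves the permanent tilt, $\bm m\cdot K(\bm x)M$. This is the
static field of a point dipole \cite{eshelby}, $K_0(\hat{\bm x})/r^3$ with
$r=|\bm x|$, smoothed by $g*g$. The smoothing is even and has range $2r_0$, so
$K$ is bounded, and Taylor expansion gives
\begin{equation}\label{far}
K(\bm x)=K_0(\hat{\bm x})\,r^{-3}+O(r^{-5})\qquad(r>4r_0).
\end{equation}
Let $\bar K>0$ be the average of $|K_0(\hat{\bm x})M|$ over $\hat{\bm x}$ and $M$.
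For the spherical event of Ref.~\cite{dyre1}, with radius change $\Delta r$ and
$\kappa=1$, the tilt at polar angle $\vartheta$ from $\bm n$ is
$3r_0^2|\Delta r\sin\vartheta\cos\vartheta|/r^3$. This gives
$\bar K=r_0^2\langle|\Delta r|\rangle$. For $\kappa=0$ and arbitrary events,
$\frac12\nabla\times\bm u=-3\hat{\bm x}\times M\hat{\bm x}/(8\pi\rho c^2r^3)$,
which gives $\bar K=3\langle|\hat{\bm x}\times M\hat{\bm x}|\rangle/(32\rho c^2)$.

The region where $|K_0M|/r^3>\phi$ has mean volume $4\pi\bar K/(3\phi)$. Steps of
size between $\phi$ and $\phi+d\phi$ therefore occur at the rate
\begin{equation}\label{alpha}
\alpha\,\phi^{-2}d\phi,\qquad \alpha=\bar K/(r_0^3\tau).
\end{equation}
The steps are isotropic in the plane, and
$\int_0^\infty[1-J_0(y)]y^{-2}dy=1$. Consequently,
\begin{equation}\label{ideal}
N\int d^3x\int p(dM)\bigl[1-\cos(\bm k\cdot K_0M/r^3)\bigr]=\alpha k .
\end{equation}
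We shall also need two integrals that follow from Eq.~(\ref{far}), by splitting
at $r\sim k^{1/5}$ and $r\sim k^{1/3}$, respectively:
\begin{equation}\label{ints}
\int d^3x\,\min\{1,k|K-K_0r^{-3}|\}\lesssim1+k^{3/5},\qquad
\int d^3x\,\min\{1,k^2|K|^2\}\lesssim k .
\end{equation}

Next we sum over interacting events. Let
$Z_t=Z_0+\sum_{0<t_n\le t}z(\bm x_n,t_n,M_n)$, where $z$ is a real, nonrandom
function and $Z_0$ is fixed by the initial fields and $\xi$. An event multiplies
$e^{iZ_t}$ by $e^{iz}$. The definition of the conditional rate \cite{bremaud}
thus gives the exact equation
\[
\frac{d}{dt}\langle e^{iZ_t}\rangle=\langle e^{iZ_t}\Lambda_t\rangle,\qquad
\Lambda_t=\int d^3x\int W_t(\bm x,dM)\,(e^{iz}-1).
\]
By (B), $\Lambda_t$ has mean $\lambda(t)=N\int d^3x\int p(dM)(e^{iz}-1)$, and
${\rm Re}\,\lambda\le0$. Let $\delta(t)$ be its standard deviation. Because
$|e^{iZ_t}|=1$, replacing $\Lambda_t$ by $\lambda(t)$ changes the right-hand side
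by at most $\delta(t)$. Integration yields
\begin{equation}\label{lemma}
\Bigl|\langle e^{iZ_t}\rangle-\langle e^{iZ_0}\rangle e^{\int_0^t\lambda}\Bigr|
\le\int_0^t\delta(s)\,e^{{\rm Re}\int_s^t\lambda}\,ds .
\end{equation}
Only equal-time fluctuations appear. Let $\delta_{\bm x}$ be the standard
deviation of the inner integral in $\Lambda_t$. By (C),
\begin{equation}\label{var}
\delta^2\le\iint h(|\bm x-\bm y|)\,\delta_{\bm x}\delta_{\bm y}\,d^3x\,d^3y
\le V_c\int\delta_{\bm x}^2\,d^3x
\lesssim\frac{\chi}{\tau^2}\int d^3x\,\min\{1,\max_Mz^2\}.
\end{equation}

Apply this first to the accumulated permanent tilt
$\bm\Phi(t)=\sum_{0<t_n\le t}K(\bm x_n)M_n$, by taking $z=\bm k\cdot KM$ and
$Z_0=0$. Since $p$ is even, $\lambda$ is real. For $k\ge1$,
Eqs.~(\ref{ideal}), (\ref{ints}), and (\ref{var}) give
$\lambda=-\alpha k+O(k^{3/5}/\tau)$ and $\delta\lesssim(\chi k)^{1/2}/\tau$. The
right-hand side of Eq.~(\ref{lemma}) is at most $\delta/|\lambda|$, and
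$|e^{\lambda t}-e^{-\alpha kt}|\le|\lambda+\alpha k|/\min\{|\lambda|,\alpha k\}$.
Thus, uniformly in $t$,
\begin{equation}\label{cauchy}
\bigl|\langle e^{i\bm k\cdot\bm\Phi(t)}\rangle-e^{-\alpha kt}\bigr|
\lesssim k^{-2/5}+(\chi/k)^{1/2}.
\end{equation}
(For $k$ of order one the bound is trivial.) Taking $k$ of order $1/(\alpha t)$
shows that as $\chi t/\tau\to0$ the angle $\phi=|\bm\Phi|$, measured in units of
$\alpha t$, converges in distribution. The limiting law is
\begin{equation}\label{P}
P(\phi,t)=\frac{\alpha t\,\phi}{[\phi^2+(\alpha t)^2]^{3/2}} .
\end{equation}
It is normalized and has the tail $\alpha t/\phi^2$. No cutoff distance was
needed.

The actual tilt differs from $\bm\Phi$ because of retardation and thermal
vibration. A measurement of finite time resolution records
\[
Y=\int\bm F(t)\cdot d\bm\theta(t),\qquad\bm F(t)=k\,\bm f(t/w),
\]
where $\bm f$ is smooth, takes values in the plane, and vanishes outside $[0,1]$.
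A window that rises and falls once measures the difference between two
time-averaged orientations. We assume $1\le w\le\tau$.

Write $Y=Y_0+\sum_nz(\bm x_n,t_n,M_n)$, where $Y_0$ is the value obtained from the
same initial fields and noise with no events after $t=0$. Integrating
Eq.~(\ref{response}) by parts gives
\[
z(\bm x,s,M)=\bm F(s)\cdot K(\bm x)M+z_1 .
\]
The retardation term $z_1$ is Eq.~(\ref{response}) with $1-\psi$ replaced by $1$
and $\bm m$ replaced by $\bm d(c_\mu q,s)$, where
$\bm d(\omega,s)=\int_s^\infty\bm F'(t)\psi(\omega,t-s)\,dt$. Clearly
$|\bm d|\lesssim k$. Inserting $\psi=-t_0\dot\psi-\ddot\psi/\omega^2$ and
integrating by parts, we also find
\begin{equation}\label{d}
\bm d=t_0\Bigl[\bm F'(s)+\int_s^\infty\bm F''\psi\,dt\Bigr]
-\frac1{\omega^2}\Bigl[\bm F''(s)+\int_s^\infty\bm F'''\psi\,dt\Bigr].
\end{equation}
Hence $|\bm d|\lesssim k\min\{1,(\omega w)^{-2}+t_0/w\}$, and by Parseval's
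theorem
\begin{equation}\label{z1}
\int d^3x\,\max_Mz_1^2\lesssim k^2(w^{-3}+t_0^2w^{-2}).
\end{equation}

By (A), $Y_0$ is Gaussian with zero mean. Its variance is
$V=\iint\bm F'(t)\cdot\bm F'(t')\,\Gamma(t-t')\,dt\,dt'$, where equipartition
gives, with $B=B[\bm m]$ for a unit vector $\bm m$,
\[
\Gamma(t)=k_BT\sum_\mu\int_q\hat g^2\,
\frac{|P_\mu B\hat{\bm q}|^2}{\rho c_\mu^2}\,\psi(c_\mu q,|t|).
\]
The directional averages of $|P_LB\hat{\bm q}|^2$ and $|P_TB\hat{\bm q}|^2$ are
$\kappa^2/15$ and $(5+3\kappa^2)/30$. There are two cases.

If $t_0=0$, then $\psi=\cos\omega t$, and the double time integral equals
$\omega^2|\hat{\bm F}(\omega)|^2$. Using $\hat g^2=1+O(q^2)$ and
$\int_0^\infty\omega^4|\hat{\bm F}|^2d\omega=\pi\int|\bm F''|^2dt$, we get
\begin{equation}\label{beta2}
V=\beta_2\int|\bm F''|^2dt+O(k^2w^{-5}),\qquad
\beta_2=\frac{k_BT}{60\pi\rho}
\Bigl[\frac{5+3\kappa^2}{c^5}+\frac{2\kappa^2}{c_L^5}\Bigr].
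\end{equation}
If $t_0>0$, we write the double time integral as
$2\int\bm F'(s)\cdot\bm d(\omega,s)\,ds$. The bound on $\bm d$, applied with
$\bm F''$ in place of $\bm F'$, controls the first integral in Eq.~(\ref{d}). It
gives $|\bm d-t_0\bm F'(s)|\lesssim kw^{-2}(1+\omega^{-2})$. This is integrable
against $\hat g^2d^3q$, so
\begin{equation}\label{beta1}
V=\beta_1\int|\bm F'|^2dt+O(k^2w^{-2}),\qquad\beta_1=2t_0\Gamma(0).
\end{equation}
From now on $j=2$ refers to undamped and $j=1$ to damped sound.

To resolve the whole distribution it suffices to consider
$k[\alpha w+(\beta_jw^{1-2j})^{1/2}]\le1$, since any fixed factor can be absorbed
in $\bm f$. Then $k\lesssim\tau/w$, the right-hand side of Eq.~(\ref{z1}) is
$O(1)$, and the errors in Eqs.~(\ref{beta2}) and (\ref{beta1}) are $O(1/w)$. We
now use Eq.~(\ref{lemma}) with $Z_0=Y_0$ and $t=w$.

Let $[\,\cdot\,]_N$ denote integration over $0<s<w$, $\bm x$, and $M$ with weight
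$Np$, so that $\int_0^w\lambda=-[1-\cos z]_N$. For
$z_0=\bm F(s)\cdot K_0M/r^3$, Eq.~(\ref{ideal}) gives
$[1-\cos z_0]_N=\alpha\int|\bm F|dt\lesssim1$. Equation (\ref{z1}) gives
$[z_1^2]_N\lesssim w/\tau$. We have
\[
|\cos(z_0+z_1)-\cos z_0|\le|z_1\sin z_0|+z_1^2/2,\qquad
\sin^2z_0\le2(1-\cos z_0).
\]
By the Cauchy--Schwarz inequality, adding $z_1$ therefore changes
$\int\lambda$ by $O((w/\tau)^{1/2})$. Replacing $K_0/r^3$ by $K$ changes it by a
further $O((w/\tau)(1+k^{3/5}))=O((w/\tau)^{2/5})$, by Eq.~(\ref{ints}).
Finally, Eqs.~(\ref{ints}), (\ref{var}), and (\ref{z1}) give
$\delta^2\lesssim\chi(1+k)/\tau^2$, so that
$\int_0^w\delta\,ds\lesssim(\chi w/\tau)^{1/2}$. Collecting the errors, we arrive
at
\begin{equation}\label{main}
\langle e^{iY}\rangle=
\exp\Bigl(-\alpha\int|\bm F|\,dt-\frac{\beta_j}2\int|\bm F^{(j)}|^2dt\Bigr)
+O\Bigl(\Bigl(\frac w\tau\Bigr)^{2/5}+\Bigl(\frac{\chi w}\tau\Bigr)^{1/2}
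+\frac{r_0}{cw}\Bigr).
\end{equation}

Linear combinations of windows are again windows, so Eq.~(\ref{main}) determines
all joint distributions. For $r_0/c\ll w\ll\tau/\chi$ the tilt is a Cauchy process
plus an independent Gaussian noise. In particular, for a scalar window $F$ the
angle $\phi=|\int F\,d\bm\theta|$ has the limiting distribution
\begin{equation}\label{voigt}
P(\phi)=\phi\int_0^\infty kJ_0(k\phi)\,e^{-\gamma k-\varsigma^2k^2/2}\,dk,\qquad
\gamma=\alpha\int|F|\,dt,\quad\varsigma^2=\beta_j\int(F^{(j)})^2dt .
\end{equation}
This is the full form of the $\phi^{-2}$ law. It tends to $\gamma/\phi^2$ at
large angles and is linear in $\phi$ at the smallest ones.

We turn to the range of an event. Lengthening the window at fixed height increases
$\gamma\propto w$ but reduces $\varsigma\propto w^{1/2-j}$. The two balance at a
time $w_*$, which defines an angle $\phi_*$ and a length $l_*$:
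\begin{equation}\label{star}
w_*^{2j+1}=\beta_j/\alpha^2,\qquad\phi_*=\alpha w_*,\qquad
l_*^3=\bar K/\phi_*=r_0^3\tau/w_* .
\end{equation}
Let $\tau\to\infty$ with $\chi w_*/\tau\to0$, which allows $\chi$ to grow more
slowly than $\tau^{(2j-1)/(2j+1)}$. For any finite set of windows fixed in units
of $w_*$, the error in Eq.~(\ref{main}) then vanishes. The following statements
about detection refer to this limit.

The events can be followed into the limit together with the tilt. Add to $z$ a
bounded function of $(\bm x/l_*,s/w_*,M)$ that vanishes for large $r/l_*$. The
region where it is nonzero contains $O(1)$ events on average, so the estimate of
$\delta$ is unchanged. In that region, replacing $z$ by $z_0$ changes
$\int\lambda$ by $O([z_1^2]_N^{1/2}+(w_*/\tau)^{2/5})$, and outside it the
previous estimates apply. Equation (\ref{lemma}) then gives the characteristic
functional of a Poisson process of events, each adding its step $K_0M/r^3$, with
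independent Gaussian noise. Conditioning a Poisson process on an event at a given
point simply adds that event \cite{lp}. Detecting an event thus amounts to
detecting a step superimposed on the process (\ref{main}).

Let the step have size $\phi$, and let its direction and its time, $t=0$, be known
to the observer. Let $\Delta$ be the total variation distance between the records
with and without the step, maximized over all finite sets of windows. For equally
likely alternatives, the best possible analysis of the record, linear or not,
decides correctly with probability $(1+\Delta)/2$.

For a lower bound on $\Delta$, take one window of length $w_*$ along the step,
with $F(0)=1$, and decide for the step if $Y>\phi/2$. Without the step,
$Y/\phi_*$ is the sum of a fixed Cauchy variable and a fixed Gaussian one. Hence
$1-\Delta\le{\rm Prob}(|Y|>\phi/2)\le A\phi_*/\phi$, with a numerical constant
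$A$.

For an upper bound, represent the Cauchy process as planar Brownian motion run on
an independent increasing clock $S(t)$ \cite{sato}. The clock's increment over a
time $w$ is distributed as $(\alpha w/\zeta)^2$, where $\zeta$ is a standard
normal variable. Its increments $S_-$ and $S_+$ over $[-w_*,0]$ and $[0,w_*]$
therefore obey $\langle S_\pm^{-1/2}\rangle=\sqrt{2/\pi}/\phi_*$. Given the clock,
the record is Gaussian, and a window has variance
\[
Q=\int|\bm F|^2dS+\beta_j\int|\bm F^{(j)}|^2dt .
\]
The step shifts its mean by $\phi F(0)$, where $F$ is the component of $\bm F$
along the step. Choose points $-t_-\in[-w_*,0]$ and $t_+\in[0,w_*]$ at which $|F|$
is smallest on the respective intervals. At these points
$|F|\le(Q/S_\pm)^{1/2}$.

For $j=2$, $F(0)$ differs from the linear interpolation between the two points by
the integral of $F''$ against a triangular Green function. Its squared norm is
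$t_-^2t_+^2/[3(t_-+t_+)]\le w_*^3/6$. For $j=1$, we use
$|F(0)-F(t_+)|^2\le w_*\int F'^2dt$. Since $w_*^{2j-1}/\beta_j=\phi_*^{-2}$, every
window obeys
\[
\frac{|F(0)|}{\sqrt Q}\le
\begin{cases}
S_-^{-1/2}+S_+^{-1/2}+1/(\sqrt6\,\phi_*)&(j=2),\\
S_+^{-1/2}+1/\phi_*&(j=1).
\end{cases}
\]
Consider two Gaussian vectors with equal covariance, whose means differ by at most
$D$ standard deviations in every linear combination. Their total variation
distance is at most $D/\sqrt{2\pi}$. Averaging over the clock, which cannot
increase the distance, bounds $\Delta$ by $(2/\pi+1/\sqrt{12\pi})\,\phi/\phi_*$
for $j=2$ and by $(1/\pi+1/\sqrt{2\pi})\,\phi/\phi_*$ for $j=1$. Both
coefficients are below $0.8$, so
\begin{equation}\label{detect}
1-A\,\phi_*/\phi\ \le\ \Delta\ \le\ 0.8\,\phi/\phi_* .
\end{equation}

An event at distance $r$ has mean step size $\phi_*(l_*/r)^3$. Well inside $l_*$,
an event with $K_0M\ne0$ is thus recognized almost with certainty. Outside, the
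average of $\Delta$ over events is at most $0.8\,(l_*/r)^3$. The range of a flow
event is therefore $l_*$, and Eq.~(\ref{star}) gives
\begin{equation}\label{length}
l_*^5=a\,r_0^3\,\tau\,c\quad(\text{undamped sound}),\qquad
l_*^9=\frac{\bar K^2}{\beta_1}\,r_0^3\,\tau\quad(\text{damped sound}).
\end{equation}
Here $a=(\bar K^2/\beta_2)^{1/3}/c$ is a microscopic length independent of
$\tau$. In both cases $l_*/l\to0$. The argument of Ref.~\cite{dyre1} identifies
the time $l/c$ below which retardation matters, but $w_*=(l/l_*)^3\,l/c$ is much
longer. Thermal vibration hides the events before retardation comes into play.

For a numerical comparison, take the values of Ref.~\cite{dyre1}: $\tau=1$~s,
$r_0=5$~\AA, and $c=10^3$~m/s, for which $l\simeq6000$~\AA. As illustrative
further values, take $\rho=10^3$~kg/m$^3$, $T=200$~K, $\kappa=0$, and
$\bar K=0.1\,r_0^3$. Without damping, $a\simeq13$~\AA\ and $l_*\simeq1700$~\AA.
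With $t_0=1$~ps and $\int g^2=0.5\,r_0^{-3}$, one has
$\Gamma(0)=k_BT\int g^2/(6\rho c^2)\simeq2\times10^{-3}$ and
$l_*\simeq120$~\AA.

The medium itself stays solid-like much further out. Let $X$ be any linear
functional of $\bm v$ and $\sigma$ with finite equilibrium variance, such as the
amplitude of a shear wave. Let $X_0(t)$ be its value with no events after $t=0$.
Then $X(t)-X_0(t)=\sum_nz(\bm x_n,t_n,M_n)$ with $z$ linear in $M$. Free
propagation without noise does not increase the energy, so
$\int d^3x\max_Mz^2\lesssim\langle X^2\rangle$. Subtracting
$\int ds\,d^3x\int W_s\,z$ from the sum leaves a martingale of variance
$O(t/\tau)\langle X^2\rangle$. The subtracted term has zero mean because $p$ is
even, and its variance is bounded as in Eq.~(\ref{var}). Therefore
\begin{equation}\label{solid}
\langle[X(t)-X_0(t)]^2\rangle\lesssim
\bigl(t/\tau+\chi t^2/\tau^2\bigr)\langle X^2\rangle .
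\end{equation}
Flow does not disturb a shear wave until it has traveled a distance of at least
order $c\tau/\sqrt\chi$. This is consistent with the long lengths found in
mode-coupling and viscoelastic theories \cite{das,mzf}. For the rates
(\ref{example}), moreover, the equal-time stress distribution does not depend on
$\tau$. In that model, stress correlations do not acquire the factor $e^{-r/l}$
suggested in Ref.~\cite{dyre24}.

In summary, the $\phi^{-2}$ law is the tail of a normalized distribution,
Eq.~(\ref{voigt}), which survives interactions between flow events. For bounded
$\chi$, the two roles of the solidity length are played by different lengths. A
molecule registers individual events only out to $l_*\ll l$, whereas elastic waves
propagate over distances of at least order $c\tau\gg l$. These results concern
homogeneous linear elasticity and times short compared to $\tau/\chi$. They do not
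describe the large rotations inside a flow event, or rapid bursts of events that
make $\chi w/\tau$ large, and they have not been tested by simulation. Any further
independent noise in a real liquid can only lower $\Delta$, and so only shorten
the range (\ref{length}).

\begin{thebibliography}{99}
\bibitem{nmr} G. Hinze, Phys. Rev. E {\bf 57}, 2010 (1998); R. B\"ohmer and
G. Hinze, J. Chem. Phys. {\bf 109}, 241 (1998).
\bibitem{dyre1} J. C. Dyre, Phys. Rev. E {\bf 59}, 2458 (1999).
\bibitem{dyre2} J. C. Dyre, Phys. Rev. E {\bf 59}, 7243 (1999).
\bibitem{dyre5} J. C. Dyre, Phys. Rev. E {\bf 76}, 041508 (2007).
\bibitem{dyre24} J. C. Dyre, J. Phys. Chem. Lett. {\bf 15}, 1603 (2024).
\bibitem{ka} J. R. Klauder and P. W. Anderson, Phys. Rev. {\bf 125}, 912 (1962).
\bibitem{bh} J. L. Black and B. I. Halperin, Phys. Rev. B {\bf 16}, 2879 (1977).
\bibitem{mf} A. Lema\^{\i}tre and C. Caroli, arXiv:0705.3122; J. Lin and
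M. Wyart, Phys. Rev. X {\bf 6}, 011005 (2016).
\bibitem{kagan} Y. Y. Kagan, arXiv:1207.5079, and references therein.
\bibitem{puosi} F. Puosi, J. Rottler, and J.-L. Barrat, Phys. Rev. E {\bf 89},
042302 (2014).
\bibitem{cw} Z. Cao and P. G. Wolynes, arXiv:2610.19602.
\bibitem{jeffery} G. B. Jeffery, Proc. R. Soc. London A {\bf 102}, 161 (1922).
\bibitem{eshelby} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957).
\bibitem{bremaud} P. Br\'emaud, {\it Point Processes and Queues: Martingale
Dynamics} (Springer, New York, 1981). Comparing a point process with a Poisson
process through its conditional rate is a standard method.
\bibitem{lp} G. Last and M. Penrose, {\it Lectures on the Poisson Process}
(Cambridge University Press, Cambridge, 2017).
\bibitem{sato} K. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions} (Cambridge University Press, Cambridge, 1999).
\bibitem{das} R. Ahluwalia and S. P. Das, Phys. Rev. E {\bf 57}, 5771 (1998).
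\bibitem{mzf} M. Maier, A. Zippelius, and M. Fuchs, Phys. Rev. Lett. {\bf 119},
265701 (2017).
\end{thebibliography}
\end{document}
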